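# An Efficient Approximation Scheme for Robust PCA

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give the first approximation scheme for robust PCA on worst-case inputs. The task is to approximate a matrix $A$, in squared Frobenius norm, by a rank-$k$ matrix plus a matrix with $m$ nonzero entries. Earlier guarantees need an assumption such as incoherence, or allow no noise, or lose a factor polynomial in $k$. The difficulty is that the corrupted entries behave like missing values whose positions are unknown.

Our algorithm returns a matrix of rank at most $k$ and a matrix with at most $(1+\epsilon)m$ nonzero entries, with error at most $(1+\epsilon)\mathrm{OPT}+\eta$. For every $m$, its running time is $2^{\mathrm{poly}(k/\epsilon)}$ times a polynomial in the input length and $\log(1/\eta)$. Both relaxations are needed. With exactly $m$ entries, every approximation factor is NP-hard already for $k=1$, and $\mathrm{OPT}$ can be zero without being attained.

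One step of the proof peels crude coresets, following the approach of Braverman, Jiang, Krauthgamer and Wu [NeurIPS 2021] to clustering with missing values.

## 1 Introduction

We study low-rank approximation of a matrix in which all entries may be noisy and some are arbitrarily corrupted. Given $A\in\mathbb{Q}^{n\times d}$ with $d\le n$, and integers $k\ge1$ and $0\le m\le nd$, the *robust PCA* problem asks for a pair $(L,S)$ that approaches
$$\mathrm{OPT}:=\inf\big\{\|A-L-S\|^2:\ \mathrm{rank}(L)\le k,\ \|S\|_0\le m\big\}.$$
Here $\|\cdot\|$ is the Frobenius norm and $\|S\|_0$ counts nonzero entries. For $m=0$ this is ordinary PCA, whose answer can be ruined by a single bad entry.

The best-known results on this problem are recovery theorems for convex relaxations [CLMW11, CSPW11, ZLW+10] and for iterative methods [NNS+14]. They assume that the low-rank part is incoherent and that the corruptions are random or well spread. Without such assumptions, the objective has been attacked by alternating minimization [ZT11] and, in a regularized form, by branch-and-bound [BCJ23].

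Polynomial-time guarantees for arbitrary inputs are more limited.

- The noiseless problem, which minimizes $\|A-L\|_0$, is matrix rigidity. It is NP-hard for $k=1$ [GV18], fixed-parameter tractable in $k+m$ [FLM+18], and has a PTAS for every fixed $k$ [CFG+24]. This objective treats a tiny perturbation as a corruption.
- Entrywise $\ell_p$ approximation has a PTAS for fixed $k$ and $0<p<2$ [BBB+19]. This objective tolerates noise, but one sufficiently large corruption dominates it.
- Column subset selection applies to a broad class of entrywise losses [SWZ19, WY23]. It loses a factor polynomial in $k$, and its fast versions also increase the rank by a logarithmic factor.

To our knowledge, no approximation scheme was known when noise and corruptions are both present, even for $k=1$.

### 1.1 Our Results

**Approximation scheme.** Our main result assumes nothing about $A$ or $m$, and it does not increase the rank.

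**Theorem 1.1** (Informal version of Theorem 3.1). *A randomized algorithm finds $L$ and $S$ with*
$$\mathrm{rank}(L)\le k,\qquad \|S\|_0\le(1+\epsilon)m,\qquad \|A-L-S\|^2\le(1+\epsilon)\mathrm{OPT}+\eta,$$
*in time $2^{\mathrm{poly}(k/\epsilon)}$ times a polynomial in the input length and $\log(1/\eta)$.*

Choosing $\epsilon<1/m$ keeps the sparsity exactly, in time that is fixed-parameter in $k$, $m$ and the accuracy.

The term $\eta$ cannot be dropped. Let $k=m=1$, and let $A$ have rows $(0,1,1)$, $(1,0,0)$, $(1,0,0)$. No change of one entry gives rank one. Yet $L=uu^\top$ with $u=(1/x,x,x)$ has error $4x^4$ outside the top-left entry, so $\mathrm{OPT}=0$.

The slack in sparsity is also needed, as follows easily from a known hardness result.

**Theorem 1.2.** *Let $k=1$. For every factor $\alpha\ge1$, possibly depending on the input, it is NP-hard to find $L$ of rank at most one and $S$ with $\|S\|_0\le m$ such that $\|A-L-S\|^2\le\alpha\cdot\mathrm{OPT}+1/2$.*

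**The penalized objective.** Another common formulation minimizes $\|A-L-S\|^2+\lambda\|S\|_0$. This is low-rank approximation under the truncated quadratic loss, and here no relaxation is needed.

**Corollary 1.3.** *Given $A$, $k$ and $\lambda>0$, a randomized algorithm finds $L$ of rank at most $k$ for which $\sum_{i,t}\min\{\lambda,(A_{it}-L_{it})^2\}$ is within a factor $1+\epsilon$ of the infimum. Its running time is $2^{\mathrm{poly}(k/\epsilon)}$ times a polynomial in the input length.*

Indeed, the infimum equals $\min_m(\mathrm{OPT}_m+\lambda m)$, where $\mathrm{OPT}_m$ is the optimum for sparsity $m$. Use an approximate SVD for $m=0$, apply Theorem 1.1 with accuracy $\epsilon/2$ and $\eta=\epsilon\lambda/2$ for each $m\ge1$, and keep the best answer.

### 1.2 Technical Overview

Our proof is related to two ideas in the coresets of Braverman, Jiang, Krauthgamer and Wu [BJKW21] for clustering with missing values. The first is that a very crude coreset for the *maximum* cost suffices for accurate importance sampling, through the peeling reduction of Varadarajan and Xiao [VX12a]. The second is to use a small family of restrictions, one of which avoids the missing values, so that classical tools apply to it.

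We use the first idea to shrink the matrix. Given any rank-$k$ reference solution, a barycentric spanner of its rows is a crude coreset for the maximum truncated distance to a subspace. Peeling such spanners gives sampling probabilities, and the sample preserves the cost of every $k$-dimensional subspace. The sampling error is proportional to the cost of the reference. We can therefore start from the zero matrix and improve it repeatedly.

Sampling rows and columns twice produces a *thin* instance. It has $O(\log n)$ distinct weights, with $\mathrm{poly}(\epsilon^{-1}k\log\log n)$ rows and columns of each weight. This is still too large for exhaustive search, which would take superpolynomial time.

A step that resembles the second idea closes this gap. We construct a small family of block partitions that depends only on the weights. In each of them, everything above the diagonal blocks is cheap to discard. In at least one of them, the optimum discards nothing below the diagonal blocks, so the objective there is the classical Frobenius norm.

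Rotation invariance then lets us compress that lower region and guess it approximately. Given the guess, the diagonal blocks become independent problems with $o(\log n)$ variables each, for fixed $k$ and $\epsilon$. Finally, we glue their solutions without increasing the rank.

### 1.3 Additional Related Work

When the support of $S$ is known, the problem is a case of weighted or masked low-rank approximation [RSW16, MMW21].

For *regression* under truncated and other robust losses, sampling methods appear in [CWW19, MMWY22, TWZ+22]. The last of these also obtains sensitivities by peeling. Our Lemmas 3.5 and 3.6 are variants of these known results, and we include proofs for completeness.

Several other ingredients are borrowed. Bounding sensitivities through a reference solution follows [VX12b]. Estimating a difference of costs from a sample is the method of active regression [MMWY22]. Our partitions use the shifting technique [HM85], and the compression step is in the spirit of [FSS20]. The gluing step is an approximate relative of low-rank completion for triangular patterns [Woe89].

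## 2 Preliminaries

We write $A_i$ for row $i$ and $\|\cdot\|_2$ for the spectral norm. A *subspace* $V$ always has dimension at most $k$ unless stated otherwise. We assume $n\ge4$, and upper bounds $N$ on matrix dimensions satisfy $4\le N\le n$.

Running times count bit operations. A computation is *efficient* if it takes $2^{\mathrm{poly}(k/\epsilon)}$ times a polynomial in $n$ and the length of its input. Note that $(\log n)^{O(k)}\le2^{O(k^2)}n$.

**Definition 2.1** (Weighted instance). An *instance* is a matrix $A$ with row weights $\rho_i$ and column weights $\kappa_t$, all of them powers of $4$ that are at least $1$. A *solution* is a matrix $L$ of rank at most $k$ together with a set $D$ of *discarded* entries. Its *price* and *error* are
$$\sum_{(i,t)\in D}\rho_i\kappa_t\qquad\text{and}\qquad\sum_{(i,t)\notin D}\rho_i\kappa_t(A_{it}-L_{it})^2 .$$
It is an *$(a,b)$-solution* if the price is at most $a$ and the error is at most $b$. An instance is *$\nu$-thin* if no weight is shared by more than $\nu$ rows or by more than $\nu$ columns.

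Robust PCA is the case of unit weights, with $S=A-L$ on $D$ and $S=0$ elsewhere.

**Definition 2.2** (Truncated cost). For $\lambda>0$ and a subspace $V$, let
$$G^\lambda(y):=\sum_t\kappa_t\min\{\lambda,y_t^2\},\qquad c_i^\lambda(V):=\rho_i\min_{v\in V}G^\lambda(A_i-v),\qquad \mathrm{cost}(L):=\sum_i\rho_iG^1(A_i-L_i).$$

An *option* for row $i$ is a vector in $V$ together with a set of discarded entries in that row. Thus $c_i^\lambda(V)$ is the minimum of $\lambda\cdot\text{price}+\text{error}$ over all options. An $(a,b)$-solution has cost at most $a+b$.

We use three standard results.

**Fact 2.3** (Barycentric spanners [AK08]). *Given rational vectors that span a space of dimension at most $r$, one can find in polynomial time at most $r$ of them such that every given vector is a linear combination of these with coefficients in $[-2,2]$.*

**Fact 2.4** (Uniform convergence). *Let $f_\theta$ be functions on a finite probability space, indexed by a subset of $\mathbb{R}^p$, with $|f_\theta|\le F$ pointwise. Suppose that for all $t$ and $z$, the condition $f_\theta(t)>z$ is determined by the signs of $O(1)$ polynomials in $\theta$ of degree $O(1)$. Then independent samples $t_1,\dots,t_s$ satisfy*
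$$\mathbb{E}\sup_\theta\Big|\frac1s\sum_{j=1}^sf_\theta(t_j)-\mathbb{E}f_\theta\Big|=O\Big(\sqrt{p\,\mathbb{E}[F^2]/s}\Big).$$

The subgraphs of these functions have VC-dimension $O(p)$ by Warren's bound [War68], so this follows from [vdVW96, Theorems 2.6.7 and 2.14.1].

**Fact 2.5** (Real algebraic geometry [BPR96, War68]).

*(a) Consider $N$ conditions on $\theta\in\mathbb{R}^p$. Suppose each is an existential formula over the reals with $O(p)$ quantified variables and $O(p)$ polynomials of degree $O(1)$. Then at most $N^{\mathrm{poly}(p)}$ patterns of truth values occur as $\theta$ varies.*

*(b) Consider $q$ strict polynomial inequalities with rational coefficients, in $p$ variables and of degree at most $\Delta\ge2$. One can decide feasibility, and find a rational solution if there is a real one, in time $(q\Delta)^{O(p)}$ times a polynomial in the input length.*

Part (a) is quantifier elimination followed by the bound on sign patterns.

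## 3 Approximation Scheme

**Theorem 3.1.** *There is a randomized algorithm that, given $A\in\mathbb{Q}^{n\times d}$, integers $k\ge1$ and $m\ge0$, and rationals $0<\epsilon<1/2$ and $\eta>0$, finds with probability at least $0.9$ rational matrices $L,S$ with*
$$\mathrm{rank}(L)\le k,\qquad\|S\|_0\le(1+\epsilon)m,\qquad\|A-L-S\|^2\le(1+\epsilon)\mathrm{OPT}+\eta.$$
*Its running time is $2^{\mathrm{poly}(k/\epsilon)}$ times a polynomial in the input length.*

The algorithm shrinks the instance until it is thin, solves the thin instance, and lifts the solution back. These steps are provided by the next two lemmas, which are proved in Sections 3.1 and 3.3.

**Lemma 3.2** (Row reduction). *Consider an instance $\mathcal P$ with at most $N$ rows and columns and with weights at most $n^2$. Suppose it has an $(a,b)$-solution with $a,b\le E$, and that we are given $L^0$ of rank at most $k$ with $\mathrm{cost}(L^0)\le E$. One can efficiently sample an instance $\mathcal P'$, which consists of some rows of $\mathcal P$ with weights increased by factors of at most $N$, such that the following hold with probability at least $0.95$.*

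1. *$\mathcal P'$ has at most $\mathrm{poly}(\epsilon^{-1}k\log N)$ rows of each weight.*
2. *The restriction of $L^0$ has cost at most $\mathrm{cost}(L^0)+\epsilon E$ in $\mathcal P'$.*
3. *$\mathcal P'$ has an $(a+\epsilon E,b+\epsilon E)$-solution.*
4. *From any $(a',b')$-solution of $\mathcal P'$ with $a',b'\le E$, an efficient algorithm finds an $(a'+\epsilon E,b'+\epsilon E)$-solution of $\mathcal P$ with probability at least $0.99$.*

By transposition, the lemma also reduces columns.

**Lemma 3.3** (Thin instances). *Consider a $\nu$-thin instance with weights at most $4^\Lambda$, where $\Lambda\ge1$ is an integer. Let $E$ be a power of $4$, and let $a,b\le E$. A deterministic algorithm finds an $(a+\epsilon E,b+\epsilon E)$-solution whenever an $(a,b)$-solution exists. It always halts in time $\exp(\mathrm{poly}(k\nu/\epsilon)\cdot\Lambda^{0.9})$ times a polynomial in the input length.*

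*Proof of Theorem 3.1.* An approximate SVD handles $m=0$, so let $1\le m\le nd$. We use Algorithm 1.

> **Algorithm 1** (Main algorithm)
>
> For each $b=\eta(1+\epsilon)^z$, $z=0,1,\dots$, up to the first value above $\|A\|^2$:
>
> 1. Scale $A$ by a power of $2$, and $b$ by its square, so that $m\le b<4m$. Set $L^0\gets0$ and $E\gets20nd$.
> 2. While $E\ge20m$:
>    - (a) Starting from $A$ with unit weights, apply Lemma 3.2 to rows, columns, rows and columns. Use the restrictions of $L^0$ as references.
>    - (b) Solve the resulting instance by Lemma 3.3, and lift the solution through the four reductions.
>    - (c) Let $(L^0,D)$ be the result, and set $E\gets E/2$.
> 3. Undo the scaling and record $(L^0,D)$.
>
> Return the recorded solution of least error among those with $|D|\le(1+\epsilon)m$.

**Analysis.** Consider the least guess above $\mathrm{OPT}$. Before scaling it is at most $(1+\epsilon)\mathrm{OPT}+\eta$, and after scaling an $(m,b)$-solution exists. We maintain the invariant $\mathrm{cost}(L^0)\le E$, which holds initially.

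Within an iteration, we invoke both lemmas with accuracy $\epsilon'=\epsilon/3000$ and with a scale $E'\in[2E,8E)$ that is a power of $4$. There are nine steps: four reductions, the solver, and four lifts. Each adds at most $\epsilon'E'$ to the bounds on price and error, and $9\epsilon'E'\le\epsilon E/40$. In particular, all prices, errors and reference costs stay at most $E'$, as the lemmas require.

Hence, with probability at least $1/2$, the iteration yields an $(m+\epsilon E/40,\ b+\epsilon E/40)$-solution. This outcome can be checked. We make $O(\log n)$ attempts per iteration, abort any attempt that violates item 1 of Lemma 3.2, and abandon the guess if all attempts fail.

The new solution has cost at most $5m+E/20\le E/2$, so the invariant is kept. In the last iteration $E<40m$, so the result is a $((1+\epsilon)m,(1+\epsilon)b)$-solution. Its unscaled error is at most $(1+3\epsilon)\mathrm{OPT}+2\eta$. Rescaling $\epsilon$ and $\eta$ gives the stated bound.

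**Running time.** After the first two reductions all weights are at most $n$, so there are $O(\log n)$ distinct weights. By item 1, at most $N=\min\{n,\mathrm{poly}(\epsilon^{-1}k\log n)\}$ rows and columns remain.

After the next two reductions all weights are at most $n^2$, and the instance is $\nu$-thin for $\nu=\mathrm{poly}(\epsilon^{-1}k\log N)=\mathrm{poly}(\epsilon^{-1}k\log\log n)$. The exponent in Lemma 3.3 is therefore at most
$$P\cdot(\log n)^{0.95}\le P^{20}+\log n\qquad\text{for some }P=\mathrm{poly}(k/\epsilon).$$

The old reference influences an iteration only through which rows and columns are kept and with which weights. Thus bit lengths do not accumulate from one iteration to the next. The total number of iterations is polynomial in $1/\epsilon$ and the input length. ∎

### 3.1 Proof of Lemma 3.2: Reducing the Number of Rows

We need a coreset for the truncated cost and a routine that fits one row. Both are proved in Section 3.2.

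When row $i$ is kept independently with probability $p_i$, we put $\omega_i=1/p_i$ if it is kept and $\omega_i=0$ otherwise. We also write
$$e_i^\lambda:=\rho_iG^\lambda(A_i-L^0_i),\qquad\Phi^\lambda(V):=\sum_i\big(c_i^\lambda(V)+e_i^\lambda\big).$$

**Lemma 3.4** (Coreset). *Consider an instance with at most $N$ rows and columns, in which all rows have the same weight. Given $\lambda>0$ and $L^0$ of rank at most $k$, one can compute in polynomial time scores $\sigma_i\in[1/N,1]$ of sum $O(k^2\log N)$ such that*
$$c_i^\lambda(V)+e_i^\lambda\le\sigma_i\Phi^\lambda(V)\qquad\text{for all }i\text{ and }V.\tag{1}$$
*Moreover, for $0<\gamma,\chi<1/2$ there is $Q=\mathrm{poly}(\gamma^{-1}k\log N)\log(1/\chi)$ such that, if $p_i\ge\min\{1,Q\sigma_i\}$ for all $i$, then with probability at least $1-\chi$,*
$$\Big|\sum_i(\omega_i-1)\,c_i^\lambda(V)\Big|\le\gamma\,\Phi^\lambda(V)\qquad\text{for all }V.\tag{2}$$

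**Lemma 3.5** (Regression). *Suppose the column weights are at most $n^2$ and $\sqrt\lambda$ is rational. Given $V$ and $i$, one can find with probability at least $1/2$ an option for row $i$ with $\lambda\cdot\mathrm{price}+\mathrm{error}\le(1+\gamma)c_i^\lambda(V)$. The time is $(\gamma^{-1}k\log n)^{O(k)}$ times a polynomial in the input length.*

*Proof of Lemma 3.2.* Put $\delta=\epsilon/4$ and $\gamma=\delta^2/25$. Let $\mathcal G$ consist of the numbers $(1+\gamma/3)^{2z}$, $z\in\mathbb Z$, that lie in $[\delta/2,2/\delta]$. This grid contains $1$, and consecutive values have ratio at most $1+\gamma$. Its least value is at most $\delta$, and its greatest is at least $1/\delta$.

Apply Lemma 3.4 to each class of rows of equal weight and each $\lambda\in\mathcal G$, with $\chi=1/(100N|\mathcal G|)$. Let $\sigma_i$ be the largest score of row $i$ over $\lambda\in\mathcal G$. We may take $Q\ge C\epsilon^{-3}\log N$ for a large constant $C$.

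Let $p_i$ be $\min\{1,Q\sigma_i\}$, rounded up to an integer power of $4$. Keep row $i$ with probability $p_i$ and give it weight $\rho_i/p_i$. Call the row *light* if $p_i<1$. Light rows satisfy $\sigma_i/p_i\le1/Q$.

Inequality (1) remains valid when $\Phi^\lambda$ is summed over all classes. With probability $0.99$, summing (2) over the classes shows that it too holds for the whole instance, for every $\lambda\in\mathcal G$. Each of items 1–3 will fail with probability at most $0.01$.

**Item 1.** By a Chernoff bound and a union bound, each class keeps $O(Q|\mathcal G|k^2\log N)$ rows. A given new weight arises from only $O(\log N)$ classes, because $p_i\ge1/N$.

**Item 2.** Apply (1) to the row space of $L^0$ to get $e_i^1\le2\sigma_iE$. The sum $\sum_i\omega_ie_i^1$ then has variance at most $2E^2/Q$, and Chebyshev's inequality applies.

**Item 3.** Fix an $(a,b)$-solution. Let $V$ be its row space, and let $a_i,b_i$ be the price and error of row $i$. Note that $\Phi^1(V)\le3E$.

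Whenever $a_i+b_i>c_i^1(V)/\delta$, replace the option of row $i$ by one that attains $c_i^1(V)$. This increases the total price, and likewise the total error, by at most $\delta(a+b)\le\epsilon E/2$. Afterwards $a_i,b_i\le3\sigma_iE/\delta$ for every row, by (1). Hence $\sum_i\omega_ia_i$ and $\sum_i\omega_ib_i$ have variance at most $6E^2/(\delta Q)$. By Chebyshev's inequality, both are within $\epsilon E/2$ of their means with probability $0.99$.

**Item 4.** Let $V$ be the row space of the given solution. By (2) with $\lambda=1$, we have $\Phi^1(V)\le3E+\gamma\Phi^1(V)$. Thus $\Phi^1(V)\le4E$, and $\Phi^\lambda(V)\le8E/\delta$ for all $\lambda\in\mathcal G$.

Rows with $p_i=1$ keep their options. Let $a^\circ,b^\circ\le E$ be the price and error of the sampled light rows in $\mathcal P'$. Only light rows contribute to the left side of (2), so
$$\sum_{i\text{ light}}c_i^\lambda(V)\le\lambda a^\circ+b^\circ+8\gamma E/\delta .$$
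Suppose every light row of $\mathcal P$ receives an option that is optimal for $\lambda$ up to a factor $(1+\gamma)^2$. Then the total price $\bar a$ and total error $\bar b$ of these options satisfy
$$\lambda\bar a+\bar b\le\lambda a^\circ+b^\circ+25\gamma E/\delta=\lambda a^\circ+b^\circ+\delta E.\tag{3}$$

For each light row and each $\lambda\in\mathcal G$, compute a *$\lambda$-option* by Lemma 3.5. We repeat each call and keep the best result, so that all calls succeed with probability $0.99$. Each such option has price at most
$$2c_i^\lambda(V)/\lambda\le4c_i^1(V)/\delta\le16E/(\delta Q)\le2\delta E.$$

Let $\lambda$ be the least grid value whose options have total price at most $a^\circ+2\delta E$. By (3), the greatest grid value qualifies. If $\lambda$ is the least value of $\mathcal G$, then (3) gives $\bar b\le b^\circ+2\delta E$, and we are done.

Otherwise, let $\mu$ be the preceding grid value. The $\mu$-options have total price above $a^\circ$. Start from the $\lambda$-options, and switch rows to their $\mu$-options one at a time as long as the total price is below $a^\circ$. We end with $a^\circ\le\bar a\le a^\circ+2\delta E$.

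A $\mu$-option is optimal for $\lambda$ up to a factor $(1+\gamma)^2$, since $\lambda/\mu\le1+\gamma$ and $c_i^\mu\le c_i^\lambda$. So (3) applies and gives $\bar b\le b^\circ+\delta E$. All rows of the resulting matrix lie in $V$, so its rank is at most $k$. ∎

### 3.2 Proof of Lemmas 3.4 and 3.5: Coresets for the Truncated Cost

Call a nonnegative function $f$ on a vector space a *gauge* if
$$f(0)=0,\qquad f(x+y)\le f(x)+f(y),\qquad f(\mu x)\le\max\{1,|\mu|\}\,f(x).$$
The functions $|\langle u,x\rangle|$ and $\min\{\sqrt\lambda,|\langle u,x\rangle|\}$ are gauges. By Minkowski's inequality so is $\sqrt{G^\lambda(x)}$, and hence so is $\min_{v\in V}\sqrt{G^\lambda(x-v)}$.

The next lemma is the peeling argument of [VX12a]. Spanners take the place of the crude $k$-center coresets in [BJKW21].

**Lemma 3.6** (Peeling). *Given at most $N$ rational vectors $x_i$ in a space of dimension $r\ge1$, one can compute in polynomial time numbers $\tau_i\ge1/N$ of sum $O(r^2\log N)$ such that $f(x_i)^2\le\tau_i\sum_jf(x_j)^2$ for every $i$ and every gauge $f$.*

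*Proof.* Repeatedly remove a spanner (Fact 2.3) of the remaining vectors. If all remaining vectors are zero, remove one of them. This gives layers $Y_1,Y_2,\dots$ of at most $r$ vectors each.

If $x_i\in Y_h$, then for every $h'\le h$ we have $f(x_i)\le2\sum_{x\in Y_{h'}}f(x)$, and hence $f(x_i)^2\le4r\sum_{x\in Y_{h'}}f(x)^2$. Summing over $h'\le h$ shows that $\tau_i=4r/h$ works. These numbers sum to at most $4r^2(1+\ln N)$. ∎

*Proof of Lemma 3.5.* The vectors $w\in V+\mathrm{span}(A_i)$ can be written as $w_t=\langle u,x_t\rangle$ for fixed $x_t\in\mathbb{R}^{k+1}$. Apply Lemma 3.6 to the $x_t$ in each of the $O(\log n)$ classes of columns of equal weight, and normalize the scores to a distribution $q$. Then $\kappa_t\min\{\lambda,w_t^2\}\le\Gamma q_tG^\lambda(w)$, where $\Gamma=O(k^2\log^2n)$.

Apply Fact 2.4 to the functions $t\mapsto\kappa_t\min\{\lambda,w_t^2\}/(q_tG^\lambda(w))$, treating $G^\lambda(w)$ as one more parameter. With probability $1/2$, a reweighted sample of $s=O(k\Gamma^2/\gamma^2)$ columns preserves $G^\lambda(w)$ within a factor $1\pm\gamma/3$ for all such $w$. Vectors with $G^\lambda(w)=0$ are preserved trivially.

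The sampled objective can be minimized exactly. The set of sampled columns with $|A_{it}-v_t|>\sqrt\lambda$ is determined by the face containing $v$ in an arrangement of $2s$ hyperplanes in $V$. Enumerate these $s^{O(k)}$ sets, solve least squares on the complement of each, and keep the best $v$. Finally, discard the entries of the row at which $|A_{it}-v_t|>\sqrt\lambda$. ∎

*Proof of Lemma 3.4.* By scaling, assume $\lambda=1$ and $\rho_i=1$. We drop the superscripts and put $y_i=A_i-L_i^0$.

**Scores.** Apply Lemma 3.6 to the rows of $L^0$. For the gauge $f(x)=\min_{v\in V}\sqrt{G(x-v)}$ we have $f(L_i^0)^2\le2(c_i(V)+e_i)$. Therefore
$$c_i(V)\le2e_i+2f(L_i^0)^2\le2e_i+4\tau_i\Phi(V).$$
Thus (1) holds for $\sigma_i=\min\{1,\ 3e_i/\sum_je_j+4\tau_i\}$, where $0/0=0$. The sum $\Sigma$ of these scores is $O(k^2\log N)$. It is at least $1$, because a row in the first layer has score $1$.

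To prove (2), we approximate the row costs of each $V$ by estimates that have a short description. Put $\xi=\gamma/(20\Sigma)$. Fix $V$, abbreviate $c_i=c_i(V)$ and $\Phi=\Phi(V)$, and assume $\Phi>0$, since otherwise (2) is trivial. Let $\beta_i=\sigma_i\Phi$.

**Reducing the range of column weights.** Define
$$g_t(x)=\begin{cases}0&\text{if }\kappa_t\le\xi\Phi/N^2,\\ x^2&\text{if }\kappa_t>\Phi,\\ \min\{1,x^2\}&\text{otherwise,}\end{cases}\qquad H(y)=\sum_t\kappa_tg_t(y_t).$$
Every $y$ satisfies $G(y)\le H(y)+\xi\Phi/N$. If $G(y)\le\Phi$, then $|y_t|<1$ whenever $\kappa_t>\Phi$, and so $H(y)\le G(y)$. Since $\Phi/N\le\beta_i$, we get
$$e_i-\xi\beta_i\le H(y_i)\le e_i,\qquad c_i-\xi\beta_i\le\min_{w\in L_i^0+V}H(y_i+w)\le c_i.\tag{4}$$

Let $\tilde V$ be the sum of $V$ and the row space of $L^0$. Write its vectors as $w_t=\langle u,x_t\rangle$ with $x_t\in\mathbb{R}^{2k}$. We now assign scores to the columns. They are used only in the analysis, and the existence part of Lemma 3.6 holds equally for real vectors.

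Columns of the first type get score $1/N$. For the second type, apply Lemma 3.6 once, to the vectors $\sqrt{\kappa_t}\,x_t$. For the third type, apply it to each of the $O(\log(N/\xi))$ weight classes. Normalizing the scores gives a distribution $q$ of full support with
$$\kappa_tg_t(w_t)\le\Gamma q_tH(w)\quad\text{for all }w\in\tilde V,\qquad\Gamma=O\big(k^2\log^2(N/\xi)\big).\tag{5}$$
The bound $\Gamma\ge1$ does not depend on $V$.

**Estimating a row from few columns.** Draw columns $t_1,\dots,t_s$ independently from $q$, and let $\hat H(y)=\frac1s\sum_j\kappa_{t_j}g_{t_j}(y_{t_j})/q_{t_j}$. Define
$$\hat c_i=e_i+\inf\big\{\hat H(y_i+w)-\hat H(y_i):\ w\in L_i^0+V,\ \hat H(w)\le3\beta_i\big\},$$
where $\inf\emptyset=\infty$. Call the sample *good* if $|\hat H(w)-H(w)|\le H(w)/2$ for all $w\in\tilde V$. Also let
$$Z_i=\sup_{w\in\tilde V,\ H(w)\le6\beta_i}\big|(\hat H-H)(y_i+w)-(\hat H-H)(y_i)\big|.$$

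Since $\sqrt{g_t}$ is a gauge, $|g_t(y+w)-g_t(y)|\le g_t(w)+2\sqrt{g_t(y)g_t(w)}$ for all reals $y,w$. By (5), the functions $t\mapsto\kappa_t(g_t(y_{it}+w_t)-g_t(y_{it}))/q_t$ that occur in $Z_i$ are therefore bounded in absolute value by
$$F(t)=6\Gamma\beta_i+2\sqrt{6\Gamma\beta_i\,\kappa_tg_t(y_{it})/q_t}.$$
Since $H(y_i)\le\beta_i$, we have $\mathbb{E}[F^2]=O(\Gamma^2\beta_i^2)$. Similarly, the functions $t\mapsto\kappa_tg_t(w_t)/(q_tH(w))$ are bounded by $\Gamma$. Apply Fact 2.4 to both classes. For some $s=O(k\Gamma^2/\xi^2)$, the sample is good with probability at least $1-\xi$, and $\mathbb{E}Z_i\le\xi\beta_i$.

Suppose the sample is good. The minimizer $w$ in (4) has $H(w)\le2(c_i+e_i)\le2\beta_i$, so it is feasible in the definition of $\hat c_i$. Conversely, every feasible $w$ has $H(w)\le6\beta_i$. Together with (4), this gives $|\hat c_i-c_i|\le Z_i+\xi\beta_i$.

Let $\phi_i=c_i/\beta_i\in[0,1]$, and let $\hat\phi_i$ be $\hat c_i/\beta_i$ clipped to $[0,1]$. We have shown that
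$$\mathbb{E}|\hat\phi_i-\phi_i|\le3\xi\qquad\text{for every }i.\tag{6}$$

**Counting the estimates.** Let $\mathcal R$ consist of the set of all rows and of all sets $\{i:\hat c_i\ge z\beta_i\}$, over all $V$, all column samples and all $z\in(0,1)$.

There are at most $(3N)^s$ choices for the sampled columns and their types. Given this choice, the set depends on $O(ks)$ real parameters. These are $\Phi$, $z$, the $s$ sample weights, and the sampled coordinates of $k$ vectors that span $V$.

The condition $\hat c_i<z\sigma_i\Phi$ is an existential formula in these parameters. It quantifies the $k$ coefficients of $w-L^0_i$ and $2s$ values of the functions $g_{t_j}$, and it uses $O(s)$ polynomials of degree at most $4$. By Fact 2.5(a), $\log|\mathcal R|\le\mathrm{poly}(ks)\log N$.

**Sampling the rows.** The variables $(\omega_i-1)\sigma_i$ are independent and centered. They are bounded by $1/Q$, and their total variance is at most $\Sigma/Q$. For $Q$ as in the statement, Bernstein's inequality and a union bound give, with probability $1-\chi$,
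$$\Big|\sum_{i\in R}(\omega_i-1)\sigma_i\Big|\le\gamma/4\qquad\text{for all }R\in\mathcal R.$$

Fix such an outcome $\omega$. Integrating over $z$ gives $|\sum_i(\omega_i-1)\sigma_i\hat\phi_i|\le\gamma/4$ for every $V$ and every column sample. Take the expectation over the column sample and use (6):
$$\Big|\sum_i(\omega_i-1)\sigma_i\phi_i\Big|\le\frac\gamma4+3\xi\sum_i(\omega_i+1)\sigma_i\le\frac\gamma4+9\xi\Sigma\le\gamma .$$
Multiplying by $\Phi$ proves (2). ∎

### 3.3 Proof of Lemma 3.3: Solving Thin Instances

Multiply row $i$ by $\sqrt{\rho_i/E}$ and column $t$ by $\sqrt{\kappa_t}$, and divide all prices by $E$. This preserves rank and rationality. Now the error is an unweighted sum of squares, entry $(i,t)$ has price $\rho_i\kappa_t/E$, and $a,b\le1$.

Fix an $(a,b)$-solution $(L^*,D^*)$. We will find an $(a+2\epsilon,b+23\epsilon)$-solution, which suffices after rescaling $\epsilon$. The instance has at most $N_0=\nu(\Lambda+1)$ rows and columns.

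A *block partition* splits the rows into $R_1,\dots,R_T$ and the columns into $C_1,\dots,C_T$, where parts may be empty. The entries of $R_h\times C_{h'}$ are *lower* if $h>h'$, *diagonal* if $h=h'$, and *upper* if $h<h'$. We write $X_{hh'}$ for a block of a matrix $X$, and $X^\downarrow$ for $X$ with all non-lower entries set to zero.

Set $T=2\lceil\Lambda^{1/8}\rceil+2$. Let $\theta$ be the largest integer power of $4$ that is at most $\epsilon/(T\nu^2)$, and let $\ell=\max\{\lceil\Lambda^{7/8}\rceil,\theta^{-2}\}$. Note that $\ell\le\mathrm{poly}(\nu/\epsilon)\Lambda^{7/8}$.

**A family of partitions that avoids the discarded entries.** The next lemma plays the role that the $(j,k,d)$-family plays in [BJKW21].

**Lemma 3.7.** *From the weights alone, one can construct $\ell$ block partitions whose parts have size at most $\nu\ell$. In each of them the upper entries have total price at most $\epsilon$. For every set $D$ of price at most $1$, some partition has no lower entry in $D$.*

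*Proof.* Give row $i$ the integer position $x_i=\log_4\rho_i$, and give column $t$ the integer position $z_t=\log_4(\theta E/\kappa_t)$. Entry $(i,t)$ then has price $\theta\cdot4^{x_i-z_t}$.

For each of the $\ell$ possible offsets, cut $\mathbb Z$ into intervals of length $\ell$. Group rows and columns by the interval that contains their position, in increasing order. The positions lie in two ranges of $\Lambda+1$ consecutive integers, so at most $T$ intervals are used.

Consider an interval that starts at $c$. The upper entries in its columns have total price at most
$$\nu^2\theta\sum_{x<c}\ \sum_{z\ge c}4^{x-z}\le\nu^2\theta.$$
Summing over the intervals gives at most $\epsilon$.

An entry can be lower only if $x_i>z_t$, and then its price exceeds $\theta$. So $D$ has at most $1/\theta$ such entries. Each has price at most $1$, so $x_i-z_t\le\log_4(1/\theta)$. It is lower only when an interval starts in $(z_t,x_i]$, which happens for at most $\log_4(1/\theta)$ offsets. Fewer than $\theta^{-2}\le\ell$ offsets are excluded in total. ∎

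We try all these partitions, and from now on we consider one in which $D^*$ has no lower entry. In particular, $\|(A-L^*)^\downarrow\|\le1$.

**Compressing the lower blocks.** Since no lower entry is discarded, the SVD can be used on this region.

**Lemma 3.8.** *In polynomial time one can find rational linear spaces $X_h\subseteq\mathbb{R}^{R_h}$ and $Y_h\subseteq\mathbb{R}^{C_h}$, of dimension at most $r=O(k^2T^2/\epsilon^2)$, with the following property. Let $P$ and $P'$ be the orthogonal projections onto $\bigoplus_hX_h$ and $\bigoplus_hY_h$, and let $\tilde A=PA^\downarrow P'$. Then every $L$ of rank at most $k$ satisfies*
$$\Big|\,\|(A-L)^\downarrow\|^2-\|A^\downarrow-\tilde A\|^2-\|\tilde A-L^\downarrow\|^2\Big|\le\epsilon\,\|\tilde A-L^\downarrow\|.\tag{7}$$

*Proof.* Put $\delta=\epsilon/(4kT)$ and $r=k+\lceil4/\delta^2\rceil$. The submatrix of $A$ on $R_h\times C_{<h}$ is within Frobenius distance $1$ of a matrix of rank at most $k$. Its $(r+1)$-st singular value is therefore at most $\delta/2$.

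An approximate SVD gives $X_h$ such that projecting the columns of this submatrix onto $X_h$ changes it by at most $\delta$ in spectral norm. Choose $Y_h$ in the same way from the rows of the submatrix on $R_{>h}\times C_h$. Then every lower block satisfies $\|A_{hh'}-\tilde A_{hh'}\|_2\le2\delta$.

The map $\Pi(X)=PXP'$ is an orthogonal projection on matrices, and it acts block by block. Hence the left side of (7) equals
$$2\,\big|\langle A^\downarrow-\tilde A,\ \tilde A-L^\downarrow\rangle\big|=2\,\big|\langle A^\downarrow-\tilde A,\ L^\downarrow-\Pi(L^\downarrow)\rangle\big|.$$
The matrix $L^\downarrow-\Pi(L^\downarrow)$ has norm at most $\|\tilde A-L^\downarrow\|$. It has at most $T^2/2$ nonzero blocks, each of rank at most $2k$. So the nuclear norms of its blocks sum to at most $\sqrt k\,T\|\tilde A-L^\downarrow\|$. The expression above is therefore at most $4\delta\sqrt k\,T\|\tilde A-L^\downarrow\|$. ∎

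Applying (7) to $L^*$ gives $\|\tilde A-L^{*\downarrow}\|\le2$.

**Guessing the lower blocks up to rotation.** Extend each $X_h$ to a rational space $X_h^+$ with $k$ more dimensions, or to all of $\mathbb{R}^{R_h}$ if there is not enough room. Define $Y_h^+$ likewise. Call an orthogonal map $O_h$ of $\mathbb{R}^{R_h}$ *admissible* if it is a product of at most $k$ reflections $I-2xx^\top/\|x\|^2$ with $0\ne x\perp X_h$. Define admissible maps $O_h'$ of $\mathbb{R}^{C_h}$ in the same way, using $Y_h$.

Admissible maps fix $X_h$ or $Y_h$ pointwise. So for any admissible choices, the block-diagonal matrices $O=\bigoplus_hO_h$ and $O'=\bigoplus_hO'_h$ satisfy
$$\|\tilde A-(OLO'^\top)^\downarrow\|=\|\tilde A-L^\downarrow\|\qquad\text{for all }L.\tag{8}$$

Some admissible $O_h$ maps the columns of $L^*$, restricted to $R_h$, into $X_h^+$. To see this, project their span onto $X_h^\perp$ and take an orthonormal basis of the projection. Move its at most $k$ vectors to orthonormal vectors of $X_h^+\cap X_h^\perp$ by successive Householder reflections. The same argument applies to the rows of $L^*$.

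With these maps, $K^*=OL^*O'^\top$ has its columns in $X^+=\bigoplus_hX_h^+$ and its rows in $Y^+=\bigoplus_hY_h^+$. By (8), $K^{*\downarrow}$ is within distance $2$ of $\tilde A$. Both lie in a known linear space of dimension at most $T^2(r+k)^2$, namely the matrices supported on lower entries with columns in $X^+$ and rows in $Y^+$.

Put $\zeta=\epsilon2^{-T-2}$. We enumerate the following two guesses.

- A matrix $B$, from a rational grid in this space, with $\|B-K^{*\downarrow}\|\le\zeta$.
- For each $h$, the least multiple $b_h$ of $\epsilon/T$ that exceeds the error of $(L^*,D^*)$ on $R_h\times C_h$.

There are at most $\exp(\mathrm{poly}(k/\epsilon)\,T^7)$ combinations.

**Solving the diagonal blocks separately.** Call $D_h\subseteq R_h\times C_h$ a *candidate* if it contains all entries of the block with price at most $\epsilon/N_0^2$, and none with price above $1$. Each row has $O(\nu\log(N_0/\epsilon))$ entries with prices between these bounds. So there are $\exp(O(\nu^2\ell\log(N_0/\epsilon)))$ candidates.

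Define the *window* $W_h=R_{\ge h}\times C_{\le h}$. It consists of one diagonal block and some lower blocks. For each $h$ and each candidate $D_h$, we look for admissible $O_h,O_h'$ and a matrix $K^h$ of rank at most $k$, with columns in $X^+$ and rows in $Y^+$, such that
$$\sum_{(i,t)\in W_h\text{ lower}}(K^h-B)_{it}^2<4\zeta^2,\qquad\sum_{(i,t)\in(R_h\times C_h)\setminus D_h}\big(A_{hh}-O_h^\top K^h_{hh}O_h'\big)_{it}^2<b_h.\tag{9}$$

Enumerate the numbers of reflections, write $K^h$ as a product of two factors, and clear the positive denominators. Then (9), together with the conditions $\|x\|^2>0$ on the reflection vectors, is a system of $O(k)$ strict inequalities of degree $O(k)$. It has $O(k\nu\ell+kT(r+k))$ variables, and Fact 2.5(b) solves it.

For each $h$, keep a feasible candidate of least price, together with a rational solution. For the correct guesses, the part of $D^*$ in the block, enlarged by the entries of price at most $\epsilon/N_0^2$, is a feasible candidate. This is witnessed by $K^*$ and its maps. The chosen sets $D_h$ therefore have total price at most $a+\epsilon$.

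**Gluing.** Define $K$ on $W_1\cup\dots\cup W_T$ to equal $B$ on the lower entries and $K^h_{hh}$ on the $h$-th diagonal block. By (9), $K^h$ is within distance $2\zeta$ of $K$ on $W_h$.

**Lemma 3.9.** *From $K^1,\dots,K^T$ one can compute a rational matrix $\hat K$ of rank at most $k$ whose distance from $K$ on $W_1\cup\dots\cup W_T$ is at most $2^{T+2}\zeta=\epsilon$. The time is $(kN_0)^{O(T)}$ times a polynomial in the input length.*

*Proof.* We construct matrices $F^h$ of rank at most $k$, defined on all rows and on the columns $C_{\le h}$. Let $\Delta_h$ be the distance between $F^h$ and $K$ on $W_1\cup\dots\cup W_h$. Let $F^1$ be the restriction of $K^1$ to $W_1$, so that $\Delta_1\le2\zeta$.

For the inductive step, take factorizations of inner dimension $k$,
$$F^h=\begin{pmatrix}U_1\\U_2\end{pmatrix}V_1,\qquad K^{h+1}\big|_{W_{h+1}}=U'\begin{pmatrix}V_1'&V_2'\end{pmatrix}.$$
Here the rows are split into $R_{\le h}$ and $R_{>h}$, and the columns into $C_{\le h}$ and $C_{h+1}$. On the overlap $R_{>h}\times C_{\le h}$ we have $\|U_2V_1-U'V_1'\|\le\Delta_h+2\zeta$.

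Let $M_0=(U')^\dagger U_2$, where $\dagger$ denotes the pseudoinverse. Then
$$U_2V_1-U'M_0V_1=\big(I-U'(U')^\dagger\big)(U_2V_1-U'V_1'),$$
so this matrix also has norm at most $\Delta_h+2\zeta$. Choose a rational $\mu$ with $\|\mu U'V_1\|\le\zeta$ for which $M=M_0+\mu I$ is invertible. One of any $k+1$ distinct sufficiently small values works. Set
$$F^{h+1}=\begin{pmatrix}U_1\\U'M\end{pmatrix}\begin{pmatrix}V_1&M^{-1}V_2'\end{pmatrix}=\begin{pmatrix}U_1V_1&U_1M^{-1}V_2'\\U'MV_1&U'V_2'\end{pmatrix}.$$

The top-left part is unchanged. The top-right part consists of upper entries, where $K$ is undefined. The overlap has moved by at most $\Delta_h+3\zeta$, and the bottom-right part agrees with $K^{h+1}$. Thus $\Delta_{h+1}\le2\Delta_h+5\zeta$, which gives $\Delta_T\le7\cdot2^{T-1}\zeta$.

Take $\hat K=F^T$. Each step multiplies the bit length by at most $\mathrm{poly}(kN_0)$, which gives the time bound. ∎

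*Proof of Lemma 3.3.* For every partition and every guess, form $O$ and $O'$ from the maps found in (9). Let $L=O^\top\hat KO'$, and let $D$ consist of all upper entries and all sets $D_h$. Skip any choice for which a step fails. Output a pair $(L,D)$ that is an $(a+2\epsilon,b+23\epsilon)$-solution, if there is one.

**Analysis.** We show that the correct choices produce such a pair. The rank of $L$ is at most $k$. The price is at most $a+2\epsilon$, by Lemma 3.7 and the bound on the sets $D_h$.

Let $b_{\mathrm{diag}}$ be the error of $(L^*,D^*)$ on the diagonal blocks. Since $D^*$ has no lower entry,
$$b_{\mathrm{diag}}+\|(A-L^*)^\downarrow\|^2\le b.$$
By (9) and Lemma 3.9, our error on the diagonal blocks is at most
$$\Big(\big(\textstyle\sum_hb_h\big)^{1/2}+\epsilon\Big)^2\le b_{\mathrm{diag}}+5\epsilon.$$
For the lower blocks, apply (8) first with the maps we found and then with the maps that define $K^*$:
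$$\|\tilde A-L^\downarrow\|=\|\tilde A-\hat K^\downarrow\|\le\|\tilde A-K^{*\downarrow}\|+\zeta+\epsilon\le\|\tilde A-L^{*\downarrow}\|+2\epsilon .$$
Now apply (7) to both $L$ and $L^*$, and recall that $\|\tilde A-L^{*\downarrow}\|\le2$. This gives $\|(A-L)^\downarrow\|^2\le\|(A-L^*)^\downarrow\|^2+18\epsilon$. The total error is at most $b+23\epsilon$.

**Running time.** We have $T^7=O(\Lambda^{7/8})$ and $\ell\le\mathrm{poly}(\nu/\epsilon)\Lambda^{7/8}$. Up to a polynomial in the input length, each of the following is therefore at most $\exp(\mathrm{poly}(k\nu/\epsilon)\Lambda^{7/8}\log(\Lambda+2))$: the numbers of partitions, guesses and candidates, the time to solve (9), and the time to glue. Their product is within the claimed bound. ∎

## 4 Lower Bounds

We now show that the sparsity in Theorem 3.1 cannot be lowered to $m$. The argument is a short consequence of [RV08]. See [GV18] for related hardness results.

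**Theorem 4.1** (Restatement of Theorem 1.2). *Let $k=1$. For every factor $\alpha\ge1$, possibly depending on the input, it is NP-hard to find $L$ of rank at most one and $S$ with $\|S\|_0\le m$ such that $\|A-L-S\|^2\le\alpha\cdot\mathrm{OPT}+1/2$.*

*Proof.* In the Gale–Berlekamp problem, we are given $A\in\{\pm1\}^{n\times n}$ and $m$. The question is whether there are sign vectors $x,y$ such that $A$ and $xy^\top$ differ in at most $m$ entries. This problem is NP-hard [RV08].

If the answer is yes, then $\mathrm{OPT}=0$, so the returned pair has error at most $1/2$. Conversely, suppose that $L=uv^\top$ and $S$ have error below $1$. Then $u_iv_t$ has the sign of $A_{it}$ at every entry outside the support of $S$. The signs of $u$ and $v$, chosen arbitrarily at zeros, show that the answer is yes. ∎

## 5 Conclusion

Robust PCA has an efficient approximation scheme on arbitrary inputs, once the number of discarded entries may grow by a factor $1+\epsilon$. The proof treats corruptions as missing values in unknown positions, and it has two main parts.

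- Peeling crude coresets gives a row sample that preserves the truncated cost of all subspaces. Using several truncation levels at once preserves sparsity and error separately, and repeated sampling leaves a thin instance.
- In a thin instance, some partition from a small family has no discarded entry below its diagonal blocks. The blocks can then be solved independently and glued with no increase in rank.

**Future directions.** The polynomial in the exponent is large, and the algorithm is not intended for practical use. It would be interesting to reduce this polynomial and to obtain near-linear dependence on the input size. Our method does not cover a separate sparsity budget for each row. It also does not cover unbounded losses such as the Huber loss, where the upper blocks cannot be discarded cheaply.
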